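\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\osc}{osc}

\allowdisplaybreaks

\title[Sharp rigidity and regularity of fractional almost minimizers]
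{Sharp rigidity and regularity of almost minimizers for fractional variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $0<s<1$ and every gauge function $\om$, the regularity of almost $s$-fractional harmonic functions and of almost minimizers for the fractional obstacle problem, in the sense of Jeon and Petrosyan. All of them are true minimizers if and only if $\liminf_{r\to0}\om(r)/r^{4s-2}=0$. Otherwise, a Dini condition on a regularized gauge is necessary and sufficient for Lipschitz regularity, for $C^1$ regularity, and for growth of order $1+s$ at the free boundary. For $\om(r)=r^\alpha$ and zero obstacle, the optimal class is $C^{1,\alpha/2}$ when $\alpha\le 4s-2$ and $C^{1,s}$ when $\alpha>4s-2$. The rigidity and regularity theorems allow nonzero obstacles.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

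\subsection{Almost fractional harmonic functions}
Let $0<s<1$ and $a=1-2s$. Every $u\in\mathcal L_s(\R^n):=L^1(\R^n,(1+|x|^{n+2s})^{-1})$ has a reflected Caffarelli--Silvestre extension \cite{CS07}
$$
Pu(x,y)=C_{n,s}\int_{\R^n}\frac{|y|^{2s}\,u(z)}{(|x-z|^2+y^2)^{(n+2s)/2}}\,dz,
$$
which we usually denote by $u$ again. It is even in $y$ and solves $L_au:=\operatorname{div}(|y|^a\D u)=0$ for $y\ne0$. The equation $(-\Delta)^su=0$ holds in an open set $\Omega\subset\R^n$ exactly when the extension minimizes
$$
E(v;B):=\int_B|\D v|^2|y|^a
$$
in the balls $B=B_r(x_0)\subset\R^{n+1}$ whose centers lie in $\Omega$ and whose sections $B_r'(x_0)=B\cap\{y=0\}$ are compactly contained in $\Omega$. Following Anzellotti \cite{Anz83}, Jeon and Petrosyan \cite{JP21a} relaxed this property by means of a \emph{gauge function}, that is, a nondecreasing $\om:(0,r_0)\to[0,\infty)$ with $\om(0+)=0$.

\begin{definition}\label{def:harm}
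A function $u\in\mathcal L_s(\R^n)$ is \emph{almost $s$-fractional harmonic} in $\Omega$ if its extension belongs to $W^{1,2}_\loc(\Omega\cup\{y\neq0\},|y|^a)$ and
\begin{equation}\label{eq:almost}
E(u;B_r(x_0))\le(1+\om(r))\,E(v;B_r(x_0))
\end{equation}
whenever $B_r'(x_0)\Subset\Omega$, $r<r_0$, and $v\in u+W^{1,2}_0(B_r(x_0),|y|^a)$.
\end{definition}

It is shown in \cite{JP21a} that such functions are $C^{0,\sigma}$ for all $\sigma<1$, and $C^{1,\beta}$ for some $\beta>0$ if $\om(r)=r^\alpha$. The same paper proves a rigidity theorem: they are $s$-fractional harmonic if $s<1/2$, or if $s=1/2$ and $\om$ is a power.

\subsection{Fractional obstacle problem}
Solutions of
\begin{equation}\label{eq:obst}
\min\{(-\Delta)^su,\,u-\psi\}=0\quad\text{in }\Omega
\end{equation}
minimize $E$ in the same balls under the constraint $v\ge\psi$ on $\{y=0\}$. This is the Signorini problem for $L_a$, and we understand \eqref{eq:obst} in this variational sense. For smooth obstacles the optimal regularity of solutions is $C^{1,s}$, see \cite{Sil07,CSS08}.

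\begin{definition}\label{def:obst}
We call $u$ an \emph{almost minimizer for the $s$-fractional obstacle problem} in $\Omega$ if $u\ge\psi$ a.e.\ in $\Omega$ and $u$ satisfies Definition~\ref{def:harm}, with \eqref{eq:almost} required only for $v\ge\psi$ a.e.\ on $B_r'(x_0)$.
\end{definition}

This notion is also from \cite{JP21a}. For $s>1/2$ it includes solutions of the obstacle problem with drift studied in \cite{PP15}. Under the restrictions $s\ge1/2$ and $\psi=0$, Jeon and Petrosyan prove almost Lipschitz regularity and, when $\om(r)=r^\alpha$, $C^{1,\beta}$ regularity for
$$
\beta<\frac{\alpha s}{8(n+1+a+\alpha/2)}.
$$
We are not aware of a later improvement. For $a=0$, a related class, in which the balls may have arbitrary centers, is studied in \cite{JP21b,JPS20}, including the optimal growth at the free boundary for power gauges. Almost minimizers for a fractional Bernoulli problem are treated in \cite{AS23}.

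We regard Definition~\ref{def:harm} as the case $\psi\equiv-\infty$ of Definition~\ref{def:obst} and say \emph{almost minimizer} in both cases. When $\psi\equiv-\infty$, all assumptions on $\psi$ are void and $\D\psi$ is read as $0$.

\subsection{Main results and structure of the paper}
Our first theorem identifies the gauges for which rigidity holds.

\begin{maintheorem}[Rigidity]\label{mthm:I}
Let $0<s<1$ and consider the condition
\begin{equation}\label{eq:rigid}
\liminf_{r\to0+}\frac{\om(r)}{r^{4s-2}}=0,
\end{equation}
which every gauge satisfies when $s\le1/2$.
\begin{enumerate}
\item If \eqref{eq:rigid} holds, then every almost $s$-fractional harmonic function is $s$-fractional harmonic, and every almost minimizer with obstacle $\psi\in W^{1,2}_\loc(\Omega)$ solves \eqref{eq:obst}.
\item If \eqref{eq:rigid} fails, then both assertions are false, the second one already for $\psi=0$.
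\end{enumerate}
\end{maintheorem}

In the remaining cases, regularity is governed by the \emph{regularized gauge} and its Dini integral,
$$
\om^*(r):=\inf_{0<\rho\le r}\Big(\frac r\rho\Big)^{\kappa}\om(\rho),\qquad
I(r):=\int_0^r\frac{\sqrt{\om^*(t)}}{t}\,dt,\qquad \kappa:=(4s-2)_+ .
$$
Note that $\om^*\le\om$, and that $\om^*\equiv0$ if and only if \eqref{eq:rigid} holds.

\begin{maintheorem}[Optimal regularity]\label{mthm:II}
Let $0<s<1$ and let $u$ be an almost minimizer in $\Omega$.
\begin{enumerate}
\item If $\psi$ is locally Lipschitz, then $u\in C^{0,\sigma}_\loc(\Omega)$ for every $0<\sigma<1$.
\item If $I<\infty$ and $\psi\in C^{1,\beta}_\loc(\Omega)$ with $0<\beta<s$, then $u\in C^1(\Omega)$ and, locally in $\Omega$,
$$
|\D_x u(x)-\D_x u(z)|\le C\big(I(|x-z|)+|x-z|^\beta\big).
$$
\item Conversely, for every gauge with $\om^*\not\equiv0$ there is a function $w$, which near the origin is an almost minimizer both for $\psi\equiv-\infty$ and for $\psi=0$, with the following property. If $I<\infty$, then $|\D_xw(t,0,\dots,0)-\D_xw(0)|\ge cI(t)$ for some $c>0$ and all small $t>0$. If $I=\infty$, then $w$ is not Lipschitz near the origin.
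\end{enumerate}
\end{maintheorem}

If $\om^*\not\equiv0$, then $I(r)\ge cr^{2s-1}$ for small $r$. Taking $\beta=2s-1$, we see that for $\psi=0$, or without an obstacle, $I$ is exactly the optimal modulus of continuity of the gradient. For power gauges, Theorems~\ref{mthm:I} and~\ref{mthm:II}, together with \cite{CSS08}, give the following.

\begin{corollary}
Let $0<s<1$, $\om(r)=r^\alpha$, and $\psi=0$. Then almost minimizers belong to
$$
C^{1,\alpha/2}_\loc(\Omega)\quad\text{if }\alpha\le4s-2,\qquad
C^{1,s}_\loc(\Omega)\quad\text{if }\alpha>4s-2,
$$
and neither exponent can be increased. Almost $s$-fractional harmonic functions have optimal regularity $C^{1,\alpha/2}$ in the first case and are $s$-fractional harmonic in the second.
\end{corollary}

At the free boundary $\Gamma(u):=\Omega\cap\pa\{x\in\Omega:u(x)=0\}$, the exponent $s$ is recovered under the same Dini condition.

\begin{maintheorem}[Optimal growth]\label{mthm:III}
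Let $0<s<1$ and $\psi=0$.
\begin{enumerate}
\item If $I<\infty$, then every almost minimizer satisfies
$$
0\le u(x)\le C|x-x_0|^{1+s},\qquad |\D_xu(x)|\le C|x-x_0|^s
$$
for $x$ near $x_0\in\Gamma(u)$, locally uniformly in $x_0$.
\item If $I=\infty$, then there is an almost minimizer with $0\in\Gamma(u)$ for which $u(x)/|x|^{1+s}$ is unbounded near the origin.
\end{enumerate}
\end{maintheorem}

We do not study the regularity of the free boundary itself.

The examples showing sharpness are in Section~\ref{sec:examples}. Section~\ref{sec:min} contains estimates for minimizers. There we approximate by the functions $p\cdot x+\mu|y|^{2s}$ instead of affine ones, which gives decay with the exponent $s$ for all $0<s<1$. The main step is Theorem~\ref{thm:gauge} in Section~\ref{sec:gauge}: almost minimality at one small scale controls the distance to minimizers at all larger scales, so that $\om$ improves to $\om^*$. Theorem~\ref{mthm:I} follows from it. Theorems~\ref{mthm:II} and~\ref{mthm:III} are proved in Sections~\ref{sec:reg} and~\ref{sec:growth}. The two appendices collect standard material.

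Several ingredients come from earlier work. Comparison with replacements is the method of \cite{Anz83,JP21a}, and Dini conditions on $\sqrt\om$ appear in \cite{DGG00}. Summing almost minimality over a grid of small balls to gain fractional differentiability is an idea of Kristensen and Mingione \cite{KM05}. We also use Simon's absorption argument \cite{Sim97}, the energy of Weiss \cite{Wei99}, which was applied to almost minimizers of the thin obstacle problem in \cite{JP21b}, and an epiperimetric inequality of Carducci \cite{Car24}.

\subsection{Notation}
All balls are centered on $\R^n=\{y=0\}$, and the center is omitted when it is the origin or is clear from the context. Except in the three main theorems, $C$ and $c$ are positive constants depending only on $n$ and $s$, unless we indicate otherwise. We write $t^-=\max\{-t,0\}$, $N=n+1+a=n+2-2s$, and
$$
\ip vw=\int\D v\cdot\D w\,|y|^a,\qquad D(w;x_0,r)=\big(r^{-N}E(w;B_r(x_0))\big)^{1/2}.
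$$
With $\cQ=\{p\cdot x+\mu|y|^{2s}:p\in\R^n,\ \mu\in\R\}$, the \emph{excess} is the seminorm
$$
\Phi(w;x_0,r)=\min_{q\in\cQ}D(w-q;x_0,r).
$$
For positive constants $c_1$, $c_2$ we have
\begin{equation}\label{eq:Dq}
D(p\cdot x+\mu|y|^{2s};r)^2=c_1|p|^2+c_2\,\mu^2r^{4s-2}.
\end{equation}

A function $\phi\in W^{1,2}_0(B_r,|y|^a)$, extended by zero, is \emph{admissible} if $u+\phi\ge\psi$ on $B_r'$. We write $E(\phi)$ for its total energy. The \emph{replacement} of $u$ in $B_r$ is the minimizer $v$ of $E(\cdot\,;B_r)$ among the functions $u+\phi$ with $\phi$ admissible. It is even in $y$, by uniqueness, and $\ip v{u-v}\ge0$.

We use the weighted Poincar\'e inequality \cite{FKS82} and the trace embedding of $W^{1,2}(|y|^a)$ into $H^s$ freely. In particular,
\begin{gather}
\inf_{b\in\R}\,r^{-n}\int_{B_r'}|w-b|^2\le Cr^2D(w;r)^2,\label{eq:trace}\\
\int_{B_r'}\phi^2\le Cr^{2s}E(\phi)\quad\text{for }\phi\in W^{1,2}_0(B_r,|y|^a).\label{eq:trace0}
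\end{gather}

Finally, let $e(r)=\sqrt{\om^*(r)}$. Since $\om^*(r)=\inf_{0<t\le1}t^{-\kappa}\om(tr)$, the function $e$ is nondecreasing. On the other hand $e(r)/r^{\kappa/2}$ is nonincreasing, and $\kappa/2<s<1$. Hence
\begin{equation}\label{eq:e}
e(r)\le I(r),\qquad I(2r)\le2I(r),\qquad\sum_{k\ge0}e(\tau^kr)\le2I(r)\quad(0<\tau\le1/2).
\end{equation}

\section{Examples of almost minimizers}\label{sec:examples}

In this section \eqref{eq:rigid} fails. Thus $s>1/2$, $e>0$, and $e(r)r^{1-2s}$ is nonincreasing. Both examples depend only on $t=x_1$.

Given a ball $B_r(x_0)$, let $t_0$ be the first coordinate of $x_0$ and let $J=(t_0-r,t_0+r)$. We apply the trace inequality and the embedding $H^s(\R)\subset L^\infty(\R)$ on each $(x_1,y)$-slice, and then the Cauchy--Schwarz inequality in the other variables. This gives
$$
\int|f(x_1)\phi(x,0)|\,dx\le Cr^{2s-2+N/2}\|f\|_{L^1(J)}E(\phi)^{1/2},\qquad\phi\in W_0^{1,2}(B_r(x_0),|y|^a).
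$$
Let $d_s$ be the constant in \eqref{eq:DtN}. Suppose that $e(r)\le1$, that $\ip u\phi\ge d_s\int f\phi(\cdot,0)$ for all admissible $\phi$, and that
\begin{equation}\label{eq:crit}
r^{2s-2}\|f\|_{L^1(J)}\le c_*\,e(r)D(u;x_0,r)
\end{equation}
with a small $c_*=c_*(n,s)$. With all energies taken in $B_r(x_0)$, we get $2\ip u\phi\ge-e(r)E(u)^{1/2}E(\phi)^{1/2}$, and so $E(u+\phi)\ge(1-e(r)^2/4)E(u)$. Since $e^2\le\om$, inequality \eqref{eq:almost} holds in this ball.

Fix a small $\delta=\delta(n,s)>0$ with $1+\delta\le2^{1-s}$, and then a small $R<\min\{r_0,1/2\}$ with $e(R)\le1$. Put $\Omega=B_R'$ and
$$
r_k=2^{-k}R,\qquad G_0=1,\qquad b_k=\delta e(r_k)G_k,\qquad G_{k+1}=G_k+b_k.
$$
Then $G_k$ increases, $G_kr_k^{1-s}$ does not increase, and $G_k\to\infty$ if and only if $I=\infty$. Fix also an even $\zeta\in C_0^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1/2,1/2]$.

The series below converge uniformly, and the series of their fractional Laplacians converge in $L^1_\loc$. By Caccioppoli's inequality the extensions converge in $W^{1,2}_\loc(|y|^a)$, and $\ip u\phi=d_s\int\phi(\cdot,0)(-\Delta)^su$.

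\begin{example}\label{ex:one}
Let $U(t)=\int_0^t\zeta$ and
$$
u=t+\sum_{k\ge0}b_kr_kU(t/r_k).
$$
Then $u$ is almost $s$-fractional harmonic in $\Omega$ with gauge $\om$. If $I<\infty$, then $u'(0)-u'(t)\ge c\delta I(t)$ for $0<t<R$. If $I=\infty$, then $u'(t)\to\infty$ as $t\to0$.
\end{example}

\begin{proof}
We have $u\in\mathcal L_s(\R^n)$ because $s>1/2$. For $r_{m+1}<|t|\le r_m$,
$$
u'(t)=1+\sum_kb_k\zeta(t/r_k)\in[G_m,G_{m+1}].
$$
This proves the claim for $I=\infty$. If $I<\infty$, then
$$
u'(0)-u'(t)\ge\sum_{k>m}b_k\ge\delta\sum_{k>m}e(r_k)\ge c\delta I(|t|).
$$

The function $F=(-\Delta)^sU$ is smooth and odd, and $|F(t)|\le C\min\{|t|,|t|^{-2s}\}$. Therefore $f=(-\Delta)^su=\sum b_kr_k^{1-2s}F(t/r_k)$ satisfies, for $r_{m+1}<|t|\le r_m$,
\begin{equation}\label{eq:f-one}
|f(t)|\le C\sum_{k\le m}b_kr_k^{1-2s}\frac{r_m}{r_k}+C\sum_{k>m}b_kr_kr_m^{-2s}\le C\delta G_me(r_m)r_m^{1-2s}.
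\end{equation}
Now let $B_r'(x_0)\Subset\Omega$, and define $m$ by $r_{m+1}<|t_0|+r\le r_m$. Since $u'\ge G_m$ on $J$, \eqref{eq:trace} gives $D(u;x_0,r)\ge cG_m$. Moreover,
$$
\|f\|_{L^1(J)}\le C\delta G_me(r)r^{2-2s}.
$$
If $|t_0|\ge2r$, this follows from \eqref{eq:f-one}, because $|t|\ge\max\{r,r_{m+3}\}$ on $J$. If $|t_0|<2r$, then $r\le r_m\le6r$, and we sum the bounds $C\delta G_ke(r_k)r_k^{2-2s}$ over $k\ge m$. Thus \eqref{eq:crit} holds if $\delta$ is small.
\end{proof}

For the second example, choose $\tilde\zeta\in C_0^\infty(-1,1)$ with $\tilde\zeta=1$ on $[-1/2,1/2]$ and $\int_0^1t^{-s}\tilde\zeta(t)\,dt=0$.

\begin{example}\label{ex:two}
Let $V(t)=t_+^{1+s}\tilde\zeta(t)$ and
$$
u=V(t)+\sum_{k\ge0}b_kr_k^{1+s}V(t/r_k).
$$
Then $u$ is an almost minimizer in $\Omega$ with $\psi=0$ and gauge $\om$, and $0\in\Gamma(u)$. If $I=\infty$, then $u(t)/t^{1+s}\to\infty$ as $t\to0+$.
\end{example}

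\begin{proof}
We have $u=0$ for $t\le0$. For $r_{m+1}<t\le r_m$ we have $u=t^{1+s}(G_m+b_m\tilde\zeta(t/r_m))$, so that, for small $\delta$,
\begin{equation}\label{eq:u-two}
u(t)\ge\tfrac12G_mt^{1+s},\qquad u'(t)\ge G_mt^s.
\end{equation}
Only \eqref{eq:almost} remains to be checked.

Near the origin, $V$ is the trace of a positive multiple of the homogeneous Signorini solution $(t-s\sqrt{t^2+y^2})(t+\sqrt{t^2+y^2})^s$. Applying Lemma~\ref{lem:linear}(2) to the difference between $PV$ and this multiple, we find
$$
(-\Delta)^sV=c_0(t^-)^{1-s}\zeta(t)+F(t),
$$
with $c_0>0$ and $F$ smooth. The choice of $\tilde\zeta$ gives $F(0)=0$, and so $|F(t)|\le C\min\{|t|,|t|^{-1-2s}\}$. Accordingly, $(-\Delta)^su=f_0+f$ in $\Omega$, where
$$
f_0=c_0(t^-)^{1-s}\Big(1+\sum_kb_k\zeta(t/r_k)\Big),\qquad f=F(t)+\sum_kb_kr_k^{1-s}F(t/r_k).
$$
For $r_{m+1}<|t|\le r_m$,
\begin{align*}
|f(t)|&\le Cr_m+C\sum_{k\le m}b_kr_k^{-s}r_m+C\sum_{k>m}b_kr_k^{2+s}r_m^{-1-2s}\\
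&\le C\delta G_me(r_m)r_m^{1-s}.
\end{align*}
Here we used that $r^s\le\delta e(r)$ for $r\le R$ if $R$ is small. In particular, for negative $t$ in this range,
\begin{equation}\label{eq:f-two}
(-\Delta)^su(t)\ge cG_m|t|^{1-s}.
\end{equation}

Let $B_r'(x_0)\Subset\Omega$ and $d=|t_0|+r\in(r_{m+1},r_m]$. Admissible $\phi$ have nonnegative trace on $\{t\le0\}$. If $t_0\le-r$, then $\ip u\phi\ge0$ by \eqref{eq:f-two}, and $u$ is a minimizer in the ball. Let $t_0>-r$. We have $\ip u\phi\ge d_s\int f\phi(\cdot,0)$ and
$$
\sup_J|f|\le C\delta G_me(d)d^{1-s}\le C\delta G_md^s\,e(r)r^{1-2s}.
$$
So \eqref{eq:crit} follows once we know that $D(u;x_0,r)\ge cG_md^s$. For $t_0\ge0$ this comes from \eqref{eq:trace} and from \eqref{eq:u-two} on $(t_0+r/2,t_0+r)$. For $-r<t_0<0$ we have $d\le2r$. Take a standard bump function $\phi\ge0$ in the ball of radius $r/4$ centered at $x_0-(3r/4,0,\dots,0)$. By \eqref{eq:f-two},
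$$
cG_mr^{n+1-s}\le\ip u\phi\le Cr^{N-1}D(u;x_0,r),
$$
which is the required bound.
\end{proof}

\section{Growth estimates for minimizers}\label{sec:min}

By a \emph{Signorini solution} in $B_r$ we mean an even minimizer $h$ of $E(\cdot\,;B_r)$ under the constraint $h\ge0$ on $B_r'$. We use the following results of \cite{CSS08}; see also \cite[Section~2]{FS18}. A Signorini solution in $B_1$ is continuous, it is $L_a$-harmonic outside its zero set on $B_1'$, and for $z\in\Gamma(h)\cap B'_{1/2}$ and $0<t\le1/4$,
\begin{equation}\label{eq:CSS}
t^{-1-N/2}\|h\|_{L^2(B_t(z),|y|^a)}+D(h;z,t)\le Ct^s\|h\|_{L^2(B_1,|y|^a)}.
\end{equation}
This is the lower bound $1+s$ for Almgren's frequency at free boundary points, combined with Caccioppoli's inequality.

\subsection{Decay of the excess}

\begin{lemma}\label{lem:cases}
Let $h\in W^{1,2}(B_r,|y|^a)$ be even in $y$ and $L_a$-harmonic for $y\neq0$. Let $q=p\cdot x+\mu|y|^{2s}$ and $\e=D(h-q;r)$.
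\begin{enumerate}
\item If $L_ah=0$ in $B_r$, then $|\mu|r^{2s-1}\le C\e$ and $\Phi(h;\tau r)\le C\tau\e$ for $0<\tau\le1$.
\item If $h=0$ on $B_r'$, then there is $\mu'$ with $|\mu'-\mu|r^{2s-1}\le C\e$ and
$$
D(h-\mu'|y|^{2s};\tau r)\le C\tau^{2s}\e\quad\text{for }0<\tau\le1.
$$
\item If $h$ is a Signorini solution and $\Gamma(h)\cap B'_{r/2}\ne\emptyset$, then
$$
|\mu|r^{2s-1}+r^{-1-N/2}\|h\|_{L^2(B_r,|y|^a)}\le C\e.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $r=1$ and $\tau\le1/2$.

(1) For $\eta\in C_0^\infty(B_1)$ we have $0=\ip h\eta=\ip{h-q}\eta-4s\mu\int_{B_1'}\eta$. Hence $|\mu|\le C\e$ and $D(h-p\cdot x;1)\le C\e$. Lemma~\ref{lem:linear}(1), applied to $h-p\cdot x$, gives $|\D h(X)-\D h(0)|\le C\e|X|$ in $B_{1/2}$. Since $h_y(0)=0$, the claim follows.

(2) The trace of $h-q$ is $-p\cdot x$, so $|p|\le C\e$ by \eqref{eq:trace}. By Lemma~\ref{lem:linear}(2), $h-\mu|y|^{2s}=|y|^{2s}\tilde h$ with $\|\tilde h\|_{C^1(B_{1/2})}\le C\e$. For $\mu'=\mu+\tilde h(0)$ we get $|\D(h-\mu'|y|^{2s})|\le C\e|X||y|^{2s-1}$ in $B_{1/2}$. It remains to integrate.

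(3) Let $z\in\Gamma(h)\cap B'_{1/2}$. Choose $b$ so that $\tilde q=b+p\cdot(x-z)+\mu|y|^{2s}$ satisfies $\|h-\tilde q\|_{L^2(B_1,|y|^a)}\le C\e$, and put $m=|b|+|p|+|\mu|$. Then $\|h\|_{L^2(B_1,|y|^a)}\le C(m+\e)$. Scaling, the equivalence of norms in finite dimensions, and \eqref{eq:CSS} give
$$
c\,t^{\max\{1,2s\}}m\le t^{-N/2}\|\tilde q\|_{L^2(B_t(z),|y|^a)}\le Ct^{1+s}(m+\e)+Ct^{-N/2}\e.
$$
Since $1+s>\max\{1,2s\}$, a small fixed $t$ yields $m\le C\e$.
\end{proof}

\begin{proposition}\label{prop:decay}
Let $h$ be a Signorini solution or an even $L_a$-harmonic function in $B_r$. Then
$$
\Phi(h;\tau r)\le C\tau^s\Phi(h;r),\qquad0<\tau\le1.
$$
\end{proposition}

\begin{proof}
The $L_a$-harmonic case is contained in Lemma~\ref{lem:cases}(1). For a Signorini solution, assume $r=1$ and $\tau\le1/8$. Let $d$ be the smaller of $1/8$ and the distance from the origin to $\Gamma(h)$. On $B_d'$ either $h>0$ or $h\equiv0$. So parts (1) and (2) of Lemma~\ref{lem:cases} give
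\begin{equation}\label{eq:below-d}
\Phi(h;\tau)\le C(\tau/d)^s\Phi(h;d)\quad\text{for }0<\tau\le d.
\end{equation}
If $d=1/8$, we are done. Otherwise take $z\in\Gamma(h)$ with $|z|=d$. For $d\le\tau\le1/8$, \eqref{eq:CSS} and Lemma~\ref{lem:cases}(3) give
$$
\Phi(h;\tau)\le CD(h;z,2\tau)\le C\tau^s\Phi(h;1).
$$
For $\tau<d$, combine this bound at radius $d$ with \eqref{eq:below-d}.
\end{proof}

\subsection{Weiss energy}
This subsection is needed only for Theorem~\ref{mthm:III}. Put $w_r(X)=w(rX)/r^{1+s}$ and
\begin{gather*}
\cH(w)=\int_{\pa B_1}w^2|y|^a,\qquad W(w)=E(w;B_1)-(1+s)\cH(w),\\
S(w)=E(w;B_1)+\cH(w)=W(w)+(2+s)\cH(w).
\end{gather*}
The quantity $S(w)^{1/2}$ is an equivalent norm on $W^{1,2}(B_1,|y|^a)$.

We use Carducci's epiperimetric inequality for negative energies \cite[Theorem~5.1]{Car24}. It provides $\e_0=\e_0(n,s)>0$ with the following property. If $z\in W^{1,2}(B_1,|y|^a)$ is $(1+s)$-homogeneous, even in $y$, and nonnegative on $B_1'$, then there is an even $\tilde z\in z+W_0^{1,2}(B_1,|y|^a)$, nonnegative on $B_1'$, such that
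\begin{equation}\label{eq:epi}
W(\tilde z)\le(1+\e_0)W(z).
\end{equation}

\begin{lemma}\label{lem:weiss}
There is $\vartheta=\vartheta(n,s)\in(0,1)$ such that every Signorini solution $h$ in $B_1$ satisfies
$$
W(h)^-\le\vartheta\,W(h_{1/2})^-,\qquad S(h_{1/2})\le S(h)+CW(h_{1/2})^-.
$$
The origin need not be a free boundary point.
\end{lemma}

\begin{proof}
Let $z^{(r)}$ be the $(1+s)$-homogeneous function that equals $h_r$ on $\pa B_1$. Direct differentiation gives Weiss's identity: for a.e.\ $r$,
$$
r\frac d{dr}W(h_r)=(n+2)\big(W(z^{(r)})-W(h_r)\big)+\int_{\pa B_1}\big(\pa_\nu h_r-(1+s)h_r\big)^2|y|^a.
$$
By minimality $W(h_r)\le W(z^{(r)})$. By minimality and \eqref{eq:epi}, also $W(h_r)\le(1+\e_0)W(z^{(r)})$. Hence both $W(h_r)$ and $r^{b}W(h_r)$ are nondecreasing on $(0,1]$, where $b=(n+2)\e_0/(1+\e_0)$. This proves the first inequality, with $\vartheta=2^{-b}$.

The variations $(1\pm\eta)h$, with $\eta$ small and radial, show that $E(h;B_r)=\int_{\pa B_r}h\,\pa_\nu h\,|y|^a$ for a.e.\ $r$. Therefore
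$$
r\frac d{dr}\cH(h_r)=2W(h_r)\ge-2W(h_{1/2})^-\quad\text{for a.e.\ }r\in(1/2,1).
$$
Integrating, and using $W(h_{1/2})\le W(h)$, we obtain the second inequality.
\end{proof}

\section{Improvement of the gauge and rigidity}\label{sec:gauge}

In this section $u$ is an almost minimizer in $\Omega$ and $\psi\in W^{1,2}_\loc(\Omega)$. We put
$$
\cM(x_0,r)=E(u;B_r(x_0))+r^{1+a}\int_{B_r'(x_0)}|\D\psi|^2.
$$

\begin{theorem}[Improvement of the gauge]\label{thm:gauge}
Let $B_R'(x_0)\Subset\Omega$ with $R<r_0$, and let $v$ be the replacement of $u$ in $B_{R/32}(x_0)$. Then
$$
E(u-v;B_{R/32}(x_0))\le C\om^*(R)\,\cM(x_0,R).
$$
\end{theorem}

The point is that balls of radius $\rho$ only see the energy in the slab $\{|y|<\rho\}$, which turns out to be a fraction of order $(\rho/R)^\theta$ of the total. Here
$$
\theta:=\min\{2s,2-2s\}=2s-\kappa\in(0,1].
$$
We denote the slab energy over a set $A\subset\Omega$ by $\cE_\rho(A)=E(u;A\times(-\rho,\rho))$.

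\begin{lemma}\label{lem:sum}
Let $\rho<r_0$ and $B'_{r+2\rho}\Subset\Omega$. For every admissible $\phi\in W_0^{1,2}(B_r,|y|^a)$ and $0<t\le1$,
$$
-\ip u\phi\le C\frac{\om(\rho)}t\,\cE_\rho(B'_{r+2\rho})+Ct\Big(E(\phi)+\rho^{-2s}\int_{B_r'}\phi^2\Big).
$$
\end{lemma}

\begin{proof}
Choose balls $B^j=B_\rho(x_j)$ with $x_j\in B'_{r+\rho}$ and bounded overlap. Choose $\eta_j\in C_0^\infty(B^j)$ with $0\le\eta_j\le1$, $|\D\eta_j|\le C/\rho$, and $\sum\eta_j=1$ on $B_r'$. The function $\phi-\sum\eta_j\phi$ has zero trace on $\R^n$, and $L_au=0$ for $y\ne0$. Hence
\begin{equation}\label{eq:partition}
\ip u\phi=\sum_j\ip u{\eta_j\phi}.
\end{equation}
Since $u\ge\psi$ and $0\le t\eta_j\le1$, each $t\eta_j\phi$ is admissible in $B^j$. By \eqref{eq:almost}, $E(u+t\eta_j\phi;B^j)\ge(1-\om(\rho))E(u;B^j)$, that is,
$$
-2t\ip u{\eta_j\phi}\le\om(\rho)E(u;B^j)+t^2E(\eta_j\phi).
$$
We sum over $j$ and note that
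$$
\sum_jE(\eta_j\phi)\le CE(\phi)+\frac C{\rho^{2}}\int_{\{|y|<\rho\}}\phi^2|y|^a\le CE(\phi)+C\rho^{-2s}\int_{B_r'}\phi^2.
$$
The last step uses $|\phi(x,y)-\phi(x,0)|^2\le C|y|^{1-a}\int_\R\phi_y(x,y')^2|y'|^a\,dy'$.
\end{proof}

\begin{lemma}\label{lem:slab-step}
Let $B_r'(x_0)\Subset\Omega$, $\rho<r_0$, and $\rho\le r/100$. Then
$$
\cE_\rho(B'_{r/8}(x_0))\le C\om(\rho)\Big(\frac r\rho\Big)^\kappa\cE_\rho(B_r'(x_0))+C\Big(\frac\rho r\Big)^\theta\cM(x_0,r).
$$
\end{lemma}

\begin{proof}
After rescaling, and multiplying $u$ and $\psi$ by a positive constant, we may assume that $x_0=0$, $r=1$, and $\cM(0,1)=1$. Write $\e=\rho^\theta$ and $\Lambda=(-\Delta)^s$, and let $(\cdot,\cdot)$ be the duality pairing on $\R^n$.

\medskip\noindent\emph{Step 1: Localization.}
Take $\chi_0\in C_0^\infty(B'_{7/8})$ with $\chi_0=1$ on $B'_{3/4}$. For suitable constants $m$ and $m'$, the functions
$$
g=\chi_0\,(u(\cdot,0)-m),\qquad\psi_0=\chi_0\,(\psi-m')
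$$
satisfy $\|g\|_{H^s}+\|\psi_0\|_{H^1}\le C$. If there is no obstacle, take $\psi_0=0$. The function $u-m-Pg$ has bounded energy in $B_{3/4}$ and zero trace on $B'_{3/4}$. By Lemma~\ref{lem:linear}(2) and \eqref{eq:DtN},
\begin{equation}\label{eq:thin}
\ip u\phi=d_s(\Lambda g,\phi)+(f,\phi)\quad\text{for }\phi\in W_0^{1,2}(B_{2/3},|y|^a),
\end{equation}
where $|f|\le C$ on $B'_{2/3}$. Put $z=g-\psi_0$.

\medskip\noindent\emph{Step 2: The competitor.}
Let $T$ be the Fourier multiplier with symbol $\exp(-\e|\xi|^\theta)$. It is the convolution with a probability density $\pi$, namely that of a symmetric stable law. The operator $K=\mathrm{Id}-T$ has a symbol $k$ with
$$
c\min\{1,\e|\xi|^\theta\}\le k(\xi)\le\min\{1,\e|\xi|^\theta\}.
$$
Take $\chi\in C_0^\infty(B'_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B'_{1/4}$. Put $Z=\chi z$ and
$$
\phi(x)=\int\chi(x)\chi(x')\pi(x-x')\big(z(x')-z(x)\big)\,dx'=-\chi\,KZ+Z\,K\chi.
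$$
In the presence of an obstacle, $z$ differs from $u-\psi\ge0$ by a constant on $B'_{1/2}$. Hence $z(x')-z(x)\ge-(u-\psi)(x)$ in the integral, and so $u+\phi\ge\psi$. We extend $\phi$ to $\R^{n+1}$ as $\chi_1P\phi$, where $\chi_1\in C_0^\infty(B_{2/3})$ equals $1$ on $B_{1/2}$. The extension is admissible, and $E(\phi)\le C\|\phi\|_{H^s}^2$.

We shall estimate the finite quantity
$$
A:=(\Lambda Z,KZ)=\int|\xi|^{2s}k(\xi)|\hat Z|^2\,d\xi.
$$
For $|\xi|\ge1$ we have $|\xi|^\kappa k\le\e|\xi|^{2s}$ and $k\le1$. For $|\xi|\le1$ we have $k\le\e$. Therefore
\begin{equation}\label{eq:KZ}
\|KZ\|_{H^{\kappa/2}}^2\le C\e(A+\e),\qquad\|KZ\|_{H^s}^2\le C(A+\e).
\end{equation}
Also $\|K\chi\|_{C^1}\le C\e$, so that $\|ZK\chi\|_{H^s}\le C\e$. Since $\e\rho^{-2s}=\rho^{-\kappa}$, we obtain
\begin{equation}\label{eq:phi}
\int_{\R^n}\phi^2\le C\e(A+\e),\qquad E(\phi)+\rho^{-2s}\int_{\R^n}\phi^2\le C\rho^{-\kappa}(A+\e).
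\end{equation}

\medskip\noindent\emph{Step 3: The estimate for $A$.}
We have
$$
-(\Lambda g,\phi)=A+\big(\chi\Lambda z-\Lambda(\chi z),KZ\big)+(\Lambda\psi_0,\chi KZ)-(\Lambda g,ZK\chi).
$$
The inequality $\big||\xi|^{2s}-|\xi'|^{2s}\big|\le|\xi-\xi'|^{2s}+2|\xi-\xi'|^s|\xi'|^s$ and Young's convolution inequality give
$$
\|\chi\Lambda z-\Lambda(\chi z)\|_{L^2}\le C\|z\|_{H^s}\le C.
$$
Since $2s\le1+\kappa/2$, we have $|(\Lambda\psi_0,\chi KZ)|\le C\|\psi_0\|_{H^1}\|KZ\|_{H^{\kappa/2}}$. Finally, $|(\Lambda g,ZK\chi)|\le C\e$. Combining these bounds with \eqref{eq:thin}--\eqref{eq:phi}, we get
$$
-\ip u\phi\ge d_sA-C\sqrt{\e(A+\e)}-C\e\ge\frac{d_s}2A-C\e.
$$
On the other hand, Lemma~\ref{lem:sum} and \eqref{eq:phi} give
$$
-\ip u\phi\le C\frac{\om(\rho)}t\cE_\rho(B_1')+Ct\rho^{-\kappa}(A+\e).
$$
Choosing $t=c\rho^\kappa$ with $c$ small, we conclude that
\begin{equation}\label{eq:A}
A\le C\om(\rho)\rho^{-\kappa}\cE_\rho(B_1')+C\e.
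\end{equation}

\medskip\noindent\emph{Step 4: Return to the slab.}
We have $\chi g=Z+\chi\psi_0$ and $2s+\theta\le2$. So \eqref{eq:slab-fourier} gives
$$
E\big(P(\chi g);\{|y|<\rho\}\big)\le CA+C\e\|\chi\psi_0\|_{H^1}^2\le C(A+\e).
$$
The function $u-m-P(\chi g)$ has bounded energy in $B_{1/4}$ and zero trace on $B'_{1/4}$. By Lemma~\ref{lem:linear}(2), its gradient is at most $C|y|^{2s-1}$ in $B_{1/6}$. Its energy in $B'_{1/8}\times(-\rho,\rho)$ is therefore at most $C\rho^{2s}\le C\e$. Hence $\cE_\rho(B'_{1/8})\le C(A+\e)$, and \eqref{eq:A} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $x_0=0$ and $\cM=\cM(0,R)$. Fix $\rho\le R/100$ and put $\delta=\om(\rho)(R/\rho)^\kappa$. Since $\om$ is nondecreasing, the infimum of $\delta$ over such $\rho$ is at most $100^\kappa\om^*(R)$. So it suffices to show that $\phi=v-u$ satisfies $E(\phi)\le C\delta\cM$. As $E(\phi)\le4\cM$, we may assume that $\delta$ is smaller than a constant depending on $n$ and $s$.

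For every ball $B_r'(x)\subset B'_{R/2}$ we have
\begin{equation}\label{eq:all-balls}
r^\theta\cE_\rho(B'_{r/8}(x))\le C\delta r^\theta\cE_\rho(B_r'(x))+C\rho^\theta\cM.
\end{equation}
For $r\ge100\rho$ this is Lemma~\ref{lem:slab-step}. For smaller $r$ it follows from $\cE_\rho(B'_{R/2})\le\cM$. Let $Q<\infty$ be the supremum of the left-hand side over all such balls.

Given one of these balls, cover $B'_{r/8}(x)$ by at most $C$ balls $B'_{r/128}(x_i)$ with $x_i\in B'_{r/8}(x)$. Since $B'_{r/2}(x_i)\subset B'_{R/2}$, we have $(r/2)^\theta\cE_\rho(B'_{r/16}(x_i))\le Q$. Applying \eqref{eq:all-balls} to the balls $B'_{r/16}(x_i)$ and summing, we obtain $Q\le C\delta Q+C\rho^\theta\cM$. As $\delta$ is small, $Q\le C\rho^\theta\cM$. In particular,
$$
\cE_\rho(B'_{R/16})\le C(\rho/R)^\theta\cM.
$$

Now $\ip v\phi\le0$, so $E(\phi)\le-\ip u\phi$. Since $R/32+2\rho\le R/16$, Lemma~\ref{lem:sum} and \eqref{eq:trace0} give
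$$
E(\phi)\le C\frac{\om(\rho)}t\Big(\frac\rho R\Big)^\theta\cM+Ct\Big(\frac R\rho\Big)^{2s}E(\phi).
$$
With $t=c(\rho/R)^{2s}$ we arrive at $E(\phi)\le C\om(\rho)(R/\rho)^{2s-\theta}\cM=C\delta\cM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:I}]
(1) Here $\om^*\equiv0$. By Theorem~\ref{thm:gauge}, $u$ equals its replacement in $B_\rho(x)$ whenever $B'_{32\rho}(x)\Subset\Omega$ and $32\rho<r_0$. Let $\phi$ be admissible in a ball $B_r(x_0)$ with $B_r'(x_0)\Subset\Omega$. For small $\rho$, every term on the right of \eqref{eq:partition} is nonnegative. Thus $\ip u\phi\ge0$, and $u$ is a minimizer in $B_r(x_0)$.

(2) Add a constant to the function of Example~\ref{ex:one} to make it positive in $\Omega$. It is then an almost minimizer for both problems. Since $I(t)\ge ct^{2s-1}$ for some $c>0$ and small $t$, it is not $C^2$ near the origin. So it is not $s$-fractional harmonic and, being positive and continuous, it does not solve \eqref{eq:obst} with $\psi=0$.
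\end{proof}

\section{Regularity of almost minimizers}\label{sec:reg}

In this section $u$ is an almost minimizer and $\psi$ is locally Lipschitz. We fix a ball $B_R'(x_0)\Subset\Omega$ with $R<r_0$, and abbreviate
$$
D(r)=D(u;x_0,r),\qquad\Phi(r)=\Phi(u;x_0,r),\qquad L=\|\D\psi\|_{L^\infty(B_R'(x_0))}.
$$
Let $q_r=p_r\cdot x+\mu_r|y|^{2s}$ attain the minimum in $\Phi(r)$. It is an orthogonal projection of $u$, so $D(q_r;r)\le D(r)$. By \eqref{eq:trace}, there is an affine function $\ell_r$ on $\R^n$ with gradient $p_r$ such that
\begin{equation}\label{eq:affine}
r^{-n}\int_{B_r'(x_0)}|u-\ell_r|^2\le Cr^2\Phi(r)^2.
\end{equation}

\begin{lemma}\label{lem:perturbed}
For $0<r\le R$ and $0<\tau\le1/32$,
$$
\Phi(\tau r)\le C\tau^s\Phi(r)+C\tau^{-N/2}\Big[e(r)\big(D(r)+L\big)+\osc_{B_r'(x_0)}\D\psi\Big].
$$
\end{lemma}

\begin{proof}
Let $v$ be the replacement of $u$ in $B=B_{r/32}(x_0)$. By Theorem~\ref{thm:gauge},
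$$
D(u-v;r/32)\le Ce(r)(D(r)+L).
$$
If there is no obstacle, put $h=v$. Otherwise choose an affine function $\ell(x)$ such that $g=\psi-\ell$ satisfies $|\D g|\le\osc_{B'_r(x_0)}\D\psi$ on $B_r'(x_0)$, and regard $g$ as a function independent of $y$. Let $h$ be the minimizer in $B$ with obstacle $\ell$ and boundary values $v-g$. Then $h+g$ is a competitor for $v$, and $v-g$ is a competitor for $h$. So
$$
\ip v{h+g-v}\ge0,\qquad\ip h{v-g-h}\ge0.
$$
Adding these inequalities, we get $E(v-h;B)\le E(g;B)$.

In both cases $D(u-h;r/32)$ is at most $C$ times the bracket in the statement. Affine functions of $x$ are $L_a$-harmonic and do not change the excess, so Proposition~\ref{prop:decay} applies to $h$. The lemma follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:iterate}
Let $\kappa/2<\gamma<s$. There are $\tau\in(0,1/32]$ and $C$, depending on $n$, $s$, $\gamma$, with the following property. If $r_k=\tau^kR$, $e_k=e(r_k)$, and $o_k=\osc_{B'_{r_k}(x_0)}\D\psi$, then
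$$
\Phi(r_{k+1})\le\tau^\gamma\Phi(r_k)+Co_k+Ce_k\exp\Big(C\sum_{j<k}e_j\Big)\Big(D(R)+L+\sum_{j<k}o_j\Big).
$$
\end{lemma}

\begin{proof}
For small $\tau$, Lemma~\ref{lem:perturbed} gives
\begin{equation}\label{eq:rec}
\Phi(r_{k+1})\le\tau^\gamma\Phi(r_k)+Co_k+Ce_k(D(r_k)+L).
\end{equation}
If $s\le1/2$, then $e_k=0$ and we are done. Let $s>1/2$ and $G_k=D(q_{r_k};r_k)$. By \eqref{eq:Dq}, $D(q;r)$ is nondecreasing in $r$ for $q\in\cQ$. Hence
$$
G_{k+1}\le D(r_{k+1})\le G_k+\tau^{-N/2}\Phi(r_k).
$$
Put
$$
Y_k=G_k+L+\frac{\tau^{-N/2}}{1-\tau^\gamma}\,\Phi(r_k).
$$
Then $D(r_k)+L\le Y_k$ and $Y_0\le C(D(R)+L)$. The bound for $G_{k+1}$ and \eqref{eq:rec} yield $Y_{k+1}\le(1+Ce_k)Y_k+Co_k$. We iterate this inequality and insert the result in \eqref{eq:rec}.
\end{proof}

\begin{theorem}[Almost Lipschitz regularity]\label{thm:holder}
We have $u\in C^{0,\sigma}_\loc(\Omega)$ for every $0<\sigma<1$.
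\end{theorem}

\begin{proof}
Since $o_k\le2L$ and $e_k\to0$, the last two terms in Lemma~\ref{lem:iterate} are at most $C\tau^{-k(1-\sigma)}(D(R)+L)$, where $C$ depends also on $\sigma$, $\om$, $R$. Iterating, we get
$$
\Phi(r)\le C(D(R)+L)(r/R)^{\sigma-1},\qquad0<r\le R.
$$
This holds locally uniformly in $x_0$. Now apply \eqref{eq:affine} and Lemma~\ref{lem:camp}(1).
\end{proof}

\begin{theorem}[$C^1$ regularity]\label{thm:C1}
Let $I<\infty$, $\psi\in C^{1,\beta}_\loc(\Omega)$ with $0<\beta<s$, and $\max\{\beta,\kappa/2\}<\gamma<s$. Then the conclusion of Theorem~\ref{mthm:II}(2) holds. Moreover, suppose that $I(R)\le1$, and put
$$
L_\beta=[\D\psi]_{C^{0,\beta}(B_R'(x_0))},\qquad M=D(R)+L+L_\beta R^\beta.
$$
Then, for $0<r\le R$ and with $C=C(n,s,\beta,\gamma)$,
\begin{equation}\label{eq:C1}
\Phi(r)+|p_r-\D_xu(x_0)|\le CM\big((r/R)^\gamma+I(r)\big)+CL_\beta r^\beta.
\end{equation}
\end{theorem}

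\begin{proof}
Assume $I(R)\le1$. By \eqref{eq:e}, $\sum e_j\le2$. Also $o_k\le CL_\beta r_k^\beta$. So Lemma~\ref{lem:iterate} becomes
$$
\Phi(r_{k+1})\le\tau^\gamma\Phi(r_k)+CL_\beta r_k^\beta+CMe_k.
$$
For $j\le k$ we have $e_j\le\tau^{-(k-j)\kappa/2}e_k$. Since $\gamma>\max\{\beta,\kappa/2\}$, iteration produces convergent geometric sums, and
$$
\Phi(r)\le CM\big((r/R)^\gamma+e(r)\big)+CL_\beta r^\beta,\qquad0<r\le R.
$$
For fixed small $R$, the numbers $M$ and $L_\beta$ are locally bounded in $x_0$. All the claims now follow from \eqref{eq:affine} and Lemma~\ref{lem:camp}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:II}]
Theorem~\ref{thm:holder} gives (1), and Theorem~\ref{thm:C1} gives (2). For (3), take the function of Example~\ref{ex:one} plus a large constant.
\end{proof}

\section{Optimal growth at the free boundary}\label{sec:growth}

In this section $s>1/2$, $\psi=0$, and $I<\infty$. Taking $r=R$ in \eqref{eq:C1}, we get
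\begin{equation}\label{eq:grad}
|\D_xu(x_0)|\le CD(u;x_0,R)\quad\text{if }B_R'(x_0)\Subset\Omega\text{ and }I(R)\le1.
\end{equation}
We first show that $u$ cannot resemble a multiple of $|y|^{2s}$ around a free boundary point.

\begin{lemma}\label{lem:contact}
There are $\delta,\e_1>0$, depending only on $n$ and $s$, with the following property. Suppose that $B_R'(x_0)\Subset\Omega$, $e(R)\le\e_1$, and for some $\mu\in\R$
\begin{equation}\label{eq:close}
D(u-\mu|y|^{2s};x_0,R)<\delta|\mu|R^{2s-1}.
\end{equation}
Then $u=0$ in a neighborhood of $x_0$ in $\R^n$.
\end{lemma}

\begin{proof}
The hypotheses are open in $x_0$, so it suffices to prove $u(x_0)=0$. Let $x_0=0$, $m=|\mu|R^{2s-1}$, and $\e_1\le\delta\le1$. Then $D(u;R)\le Cm$. By Theorem~\ref{thm:gauge}, the replacement $v$ of $u$ in $B_{R/32}$ satisfies
$$
D(u-v;R/32)\le C\e_1m,\qquad D(v-\mu|y|^{2s};R/32)\le C\delta m.
$$
For small $\delta$, parts (1) and (3) of Lemma~\ref{lem:cases} show that $v$ can neither be positive throughout $B'_{R/64}$ nor have a free boundary point there. Thus $v=0$ on $B'_{R/64}$, and \eqref{eq:trace0} gives
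\begin{equation}\label{eq:small-trace}
R^{-n}\int_{B'_{R/64}}u^2\le CR^2m^2.
\end{equation}
By Lemma~\ref{lem:cases}(2), there is $\mu'$ with $|\mu'-\mu|\le C\delta|\mu|\le|\mu|/2$ such that, for $\tau\le1/64$,
$$
D(u-\mu'|y|^{2s};\tau R)\le C\big(\tau^{2s}\delta+\tau^{-N/2}\e_1\big)m.
$$
The number $m'=|\mu'|(\tau R)^{2s-1}$ lies between $\frac12\tau^{2s-1}m$ and $\frac32\tau^{2s-1}m$. Choose first $\tau$ and then $\e_1$ so small that $m'\le m$ and the right-hand side above is less than $\delta m'$. Then \eqref{eq:close} holds with $\tau R$ and $\mu'$. By induction, \eqref{eq:small-trace} holds with $\tau^kR$ in place of $R$ for every $k$, with the same $m$. Since $u$ is continuous, $u(0)=0$.
\end{proof}

\begin{lemma}[Almost optimal growth]\label{lem:almost-opt}
If $0\in\Gamma(u)$, then $S(u_r)=O(r^{-\eta})$ as $r\to0$, for every $\eta>0$.
\end{lemma}

\begin{proof}
Since $u\ge0$ is of class $C^1$, we have $u(0)=0$ and $\D_xu(0)=0$. For small $r$, Lemma~\ref{lem:contact} gives
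$$
\delta|\mu_r|r^{2s-1}\le D(u-\mu_r|y|^{2s};r)\le\Phi(r)+C|p_r|.
$$
Hence $D(r)\le C(\Phi(r)+|p_r|)$. By \eqref{eq:C1}, for $\kappa/2<\gamma<s$ and all small $R$,
$$
D(\tau R)\le C_\gamma\big(\tau^\gamma+I(R)\big)D(R),\qquad0<\tau\le1.
$$
Given $0<\gamma'<\gamma$, fix $\tau$ with $2C_\gamma\tau^\gamma\le\tau^{\gamma'}$. Then $D(\tau R)\le\tau^{\gamma'}D(R)$ for all small $R$, and so $D(r)=O(r^{\gamma'})$. By \eqref{eq:grad},
\begin{equation}\label{eq:grad-D}
|\D_xu(x)|\le CD(u;x,|x|)\le CD(2|x|)\quad\text{for small }|x|.
\end{equation}
Thus $u(x,0)=O(|x|^{1+\gamma'})$. The Poincar\'e and trace inequalities now give
$$
S(u_r)\le CE(u_r;B_1)+C\int_{B_1'}u_r^2=O(r^{2(\gamma'-s)}).
$$
The exponent $\gamma'$ can be taken arbitrarily close to $s$.
\end{proof}

\begin{theorem}[Optimal growth]\label{thm:growth}
There is $\e_2=\e_2(n,s)>0$ such that, if $0\in\Gamma(u)$, $B_R'\Subset\Omega$, and $I(R)\le\e_2$, then
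$$
S(u_r)\le CS(u_R),\qquad0<r\le R.
$$
\end{theorem}

\begin{proof}
Put $r_j=2^{-j}R$, $S_j=S(u_{r_j})$, and $w_j=W(u_{r_j})^-\le CS_j$. For $j\ge5$ put $\delta_j=e(r_{j-5})S_{j-5}$.

Let $v$ be the replacement of $u$ in $B_{r_j}$, $j\ge5$. By Theorem~\ref{thm:gauge} and the Poincar\'e inequality, for $i=j,j+1$,
$$
S(u_{r_i}-v_{r_i})\le Ce(r_{j-5})^2S_{j-5},\qquad S_i\le CS_{j-5}.
$$
So the values of the quadratic forms $S$ and $W$ at $u_{r_i}$ and at $v_{r_i}$ differ by at most $C\delta_j$. Lemma~\ref{lem:weiss}, applied to $v_{r_j}$, gives
$$
w_j\le\vartheta w_{j+1}+C\delta_j,\qquad S_{j+1}\le S_j+Cw_{j+1}+C\delta_j.
$$
By Lemma~\ref{lem:almost-opt}, $\vartheta^iw_i\to0$. We may therefore iterate the first inequality toward small scales, and obtain $w_j\le C\sum_{i\ge j}\vartheta^{i-j}\delta_i$. Inserting this in the second inequality and summing, we get
$$
S_m\le CS_0+C\sum_{i\ge5}\vartheta^{(i-m)_+}\delta_i,\qquad m\ge0.
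$$
Let $\vartheta<\lambda<1$. By Lemma~\ref{lem:almost-opt}, $Y=\sup_m\lambda^mS_m$ is finite. We have $\delta_i\le e(r_{i-5})\lambda^{-i}Y$ and $\lambda^{m-i}\vartheta^{(i-m)_+}\le1$. Hence, by \eqref{eq:e},
$$
Y\le CS_0+CI(R)\,Y,
$$
with $C$ independent of $\lambda$. For small $\e_2$ this gives $Y\le CS_0$. Letting $\lambda\to1$, we obtain $S_m\le CS_0$ for all $m$, which implies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:III}]
(1) For $s\le1/2$, $u$ is a solution by Theorem~\ref{mthm:I}, and the claim follows from its $C^{1,s}$ regularity \cite{CSS08}. For $s>1/2$, translate $x_0$ to the origin. Theorem~\ref{thm:growth} gives $D(r)\le CS(u_R)^{1/2}r^s$. For fixed small $R$, the number $S(u_R)$ is locally bounded in $x_0$. The gradient bound follows from \eqref{eq:grad-D}, and the bound for $u$ follows by integration.

(2) If $I=\infty$, then \eqref{eq:rigid} fails, and Example~\ref{ex:two} applies.
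\end{proof}

\appendix

\section{A Campanato-type embedding}

\begin{lemma}\label{lem:camp}
Let $U\subset\R^n$ be open. Suppose that for every $x\in U$ and $0<r\le R$ there is an affine function $\ell_{x,r}$, with gradient $p_{x,r}$, such that
$$
r^{-n}\int_{B_r'(x)}|u-\ell_{x,r}|^2\le r^2\varphi(r)^2.
$$
\begin{enumerate}
\item If $\varphi(r)=Mr^{\sigma-1}$ with $0<\sigma<1$, then $u\in C^{0,\sigma}_\loc(U)$.
\item Suppose that $\varphi$ is nondecreasing, $\varphi(r)/r$ is nonincreasing, and $J(r)=\int_0^r\varphi(t)\,dt/t$ is finite. Then $u\in C^1(U)$ and, for $|x-z|\le R/2$,
$$
|p_{x,r}-\D u(x)|\le CJ(r),\qquad|\D u(x)-\D u(z)|\le CJ(|x-z|).
$$
In the first of these bounds, $\varphi$ may be replaced by any function of the same kind for which the hypothesis holds at the single center $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|x-z|\le r/2$ and $r/2\le r'\le r$. Comparing the two affine functions on $B'_{r/2}(z)$, we get
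\begin{equation}\label{eq:compare}
|\ell_{x,r}(z)-\ell_{z,r'}(z)|+r|p_{x,r}-p_{z,r'}|\le Cr\varphi(r).
\end{equation}
Take $z=x$ and sum over dyadic radii; in case (1) the constants depend on $\sigma$. We find that $\ell_{x,r}(x)$ converges as $r\to0$, with error at most $Cr\varphi(r)$. The limit equals $u(x)$ at Lebesgue points, and we take it as the representative of $u$. Then \eqref{eq:compare} gives
$$
|u(z)-u(x)-p_{x,r}\cdot(z-x)|\le Cr\varphi(r),\qquad r=2|x-z|.
$$
In case (1), dyadic summation gives $|p_{x,r}|\le|p_{x,R}|+C\varphi(r)$, and the claim follows. In case (2), it shows that $p_{x,r}$ converges, with error at most $CJ(r)$; this uses only the center $x$. By the last display the limit is $\D u(x)$. The modulus of continuity of $\D u$ then follows from \eqref{eq:compare}.
\end{proof}

\section{Facts on the Caffarelli--Silvestre extension}

For $g\in H^s(\R^n)$, the Fourier transform of $Pg$ in $x$ is $\hat g(\xi)\Theta(|\xi||y|)$. Here $\Theta(t)=c_st^sK_s(t)$, and $K_s$ is the modified Bessel function. We have $0<\Theta\le1$ and $|\Theta'(t)|\le Ct^{2s-1}$ for $t\le1$, and both $\Theta$ and $\Theta'$ decay exponentially. By \cite{CS07}, there is $d_s>0$ such that $E(Pg;\R^{n+1})=d_s\int|\xi|^{2s}|\hat g|^2$ and
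\begin{equation}\label{eq:DtN}
\ip{Pg}\phi=d_s\big((-\Delta)^sg,\phi(\cdot,0)\big)
\end{equation}
for compactly supported $\phi\in W^{1,2}(\R^{n+1},|y|^a)$. With $\theta=\min\{2s,2-2s\}$, Plancherel's theorem gives
\begin{equation}\label{eq:slab-fourier}
\begin{aligned}
E(Pg;\{|y|<\rho\})&=2\int|\xi|^{2s}|\hat g|^2\int_0^{\rho|\xi|}\big(\Theta^2+\Theta'^2\big)t^a\,dt\,d\xi\\
&\le C\int|\xi|^{2s}\min\{1,(\rho|\xi|)^\theta\}\,|\hat g|^2\,d\xi.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:linear}
Let $h\in W^{1,2}(B_1,|y|^a)$ be even in $y$ and $L_a$-harmonic for $y\ne0$, and let $0<t<1$.
\begin{enumerate}
\item If $L_ah=0$ in $B_1$, then $h$ is smooth and $\|\D h\|_{C^1(B_t)}\le C_tD(h;1)$.
\item If $h=0$ on $B_1'$, then $h=|y|^{2s}\tilde h$ with $\tilde h$ smooth and $\|\tilde h\|_{C^1(B_t)}\le C_tD(h;1)$. Moreover, $\ip h\phi=-4s\int_{B_t'}\tilde h\phi$ for $\phi\in W_0^{1,2}(B_t,|y|^a)$.
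\end{enumerate}
\end{lemma}

\begin{proof}
Every $L_a$-harmonic function in $B_1$ has the form $h_1+y|y|^{-a}h_2$, with $h_1$ and $h_2$ smooth and even in $y$; see \cite[Appendix~B]{JP21a} and also \cite{STV21a,STV21b}. We apply this to $h$ in case (1), and to the odd reflection of $h|_{\{y>0\}}$ in case (2). The estimates follow from the closed graph theorem, and the last identity follows by integration by parts.
\end{proof}

\end{document}
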